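\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}

\begin{document}
\title[Dini estimates by the maximum principle]{Dini estimates for nonlocal fully nonlinear elliptic equations by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary and self-contained proof of the Dini estimate of Dong and Zhang for concave nonlocal elliptic equations of order $\sigma\in(0,2)$ whose kernels need be neither smooth nor symmetric. The main step is a doubling inequality for finite differences, obtained by evaluating the equation at a maximum point. No Evans--Krylov theorem, H\"older estimate, or solvability result is used.
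\end{abstract}
\maketitle

\section{Introduction and main results}

This paper revisits the work of Dong and Zhang \cite{DZ18}, who proved an interior $C^\sigma$ estimate for concave fully nonlinear nonlocal equations with Dini continuous coefficients and data. We prove their theorem, under the same hypotheses, directly from the maximum principle.

For second-order equations, estimates under a Dini condition are classical. We refer to Burch \cite{Bu78} and Wang \cite{Wa06} for linear equations and to Kovats \cite{Ko97} for concave ones. The usual method is to compare the solution, at every scale, with a solution of an equation with frozen coefficients. Arguments that instead apply the maximum principle to differences of the solution go back to Brandt \cite{Br69} and Ishii and Lions \cite{IL90}. Very recently, Hung, Liu, and Trudinger \cite{HLT26} treated the quadratic Hessian and Monge--Amp\`ere equations with Dini data by a three-point maximum principle.

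In the nonlocal setting, the Evans--Krylov theorem is due to Caffarelli and Silvestre \cite{CS11}. Schauder estimates were obtained by Jin and Xiong \cite{JX16} for smooth kernels, by Serra \cite{Se15} for rough symmetric kernels, and by Dong and Zhang \cite{DZ19} without symmetry. Mou \cite{Mo16} considered smooth symmetric kernels under a condition somewhat stronger than Dini's. The proof in \cite{DZ18} combines the $C^{\sigma+\alpha}$ estimate of \cite{DZ19}, which rests on a Liouville theorem and a blow-up argument, with auxiliary Dirichlet problems, a boundary H\"older estimate, a Campanato-type iteration, and a separate localization. Dong, Jin, and Zhang \cite{DJZ18} streamlined parts of this scheme, sharpened the estimate, and extended it to parabolic equations with drifts. Their proof also relies on \cite{DZ19}.

The equation under consideration is
\begin{equation}\label{eq1}
\inf_{\beta\in\cA}(L_\beta u+f_\beta)=0,\qquad
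L_\beta u(x)=\int_{\bR^d}\delta u(x,y)\frac{a_\beta(x,y)}{|y|^{d+\sigma}}\,dy,
\end{equation}
where $\cA$ is an arbitrary index set and
\[
\delta u(x,y)=
\begin{cases}
u(x+y)-u(x)&\text{if }\sigma\in(0,1),\\
u(x+y)-u(x)-y\cdot Du(x)\chi_{B_1}(y)&\text{if }\sigma=1,\\
u(x+y)-u(x)-y\cdot Du(x)&\text{if }\sigma\in(1,2).
\end{cases}
\]
The coefficients are measurable in $y$ and satisfy $\lambda\le a_\beta\le\Lambda$. For $\sigma=1$ they also satisfy the cancellation condition
\begin{equation}\label{cancel}
\int_{\partial B_r}y\,a_\beta(x,y)\,ds_y=0\quad\text{for all }r>0.
\end{equation}
As usual, moduli of continuity are nondecreasing. Such a modulus $\omega$ is a Dini function if $\int_0^1\omega(r)r^{-1}\,dr<\infty$, or equivalently if $\sum_{j\ge1}\omega(2^{-j})<\infty$. We write
\[
\omega_u(r)=\sup\{|u(x)-u(x')|:\ x,x'\in\bR^d,\ |x-x'|\le r\}.
\]
For $\sigma\le1$, $[u]_{\sigma;\Omega}$ is the H\"older or Lipschitz semi-norm on $\Omega$. For $\sigma>1$, it is $[Du]_{\sigma-1;\Omega}$.

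We prove the following result, which is \cite[Theorem 1.1]{DZ18}.

\begin{theorem}\label{thm1}
Let $\sigma\in(0,2)$ and $0<\lambda\le\Lambda<\infty$, and let $a_\beta$ be as above. Suppose that $\sup_\beta\|f_\beta\|_{L_\infty(B_1)}<\infty$ and that there are Dini functions $\omega_a,\omega_f$ with
\[
|a_\beta(x,y)-a_\beta(x',y)|\le\Lambda\omega_a(|x-x'|),\qquad
|f_\beta(x)-f_\beta(x')|\le\omega_f(|x-x'|)
\]
for all $\beta\in\cA$, $x,x'\in B_1$, and $y\in\bR^d$. Let $u$ be a bounded function on $\bR^d$ such that $\omega_u$ is a Dini function, $u\in C^{\sigma+\varepsilon}(B_1)$ for some $\varepsilon>0$, and \eqref{eq1} holds in $B_1$. Set
\[
N=\|u\|_{L_\infty}+\sup_\beta\|f_\beta\|_{L_\infty(B_1)}
+\sum_{j=1}^\infty\big(\omega_u(2^{-j})+\omega_f(2^{-j})\big).
\]
Then
\begin{equation}\label{main}
[u]_{\sigma;B_{1/2}}\le CN,\qquad C=C(d,\sigma,\lambda,\Lambda,\omega_a).
\end{equation}
Furthermore, if $\sigma\ne1$, then $\sup_{x_0\in B_{1/2}}[u]_{\sigma;B_r(x_0)}\to0$ as $r\to0$, and if $\sigma=1$, then $Du$ is uniformly continuous in $B_{1/2}$. The rate of decay and the modulus of continuity of $Du$ depend only on $d$, $\sigma$, $\lambda$, $\Lambda$, $\omega_a$, $\omega_f$, $\omega_u$, and $\sup_\beta\|f_\beta\|_{L_\infty(B_1)}$.
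\end{theorem}

\begin{remark}\label{rem1}
As in \cite[Remark 1.2]{DZ18}, boundedness of $u$ may be relaxed. One can replace $\|u\|_{L_\infty}$ in $N$ by $\|u\|_{L_{1,w}}=\int_{\bR^d}|u(x)|(1+|x|)^{-d-\sigma}\,dx$, and the rates then also depend on this norm. See the last paragraph of Section \ref{sec3}.
\end{remark}

Let us describe the proof for $\sigma\ge1$, ignoring the localization. Let $S(h)$ be the maximum of the second difference $w_h(x)=\frac12\big(u(x+h)+u(x-h)\big)-u(x)$. By concavity, $w_h$ is a subsolution up to an error $\omega(|h|)$, where $\omega$ is a Dini function. Since the kernel is bounded below, evaluating the operator at a maximum point shows that $w_h$ is within $C|h|^\sigma\omega(|h|)$ of $S(h)$ on average over the ball of radius $2|h|$ about that point. But $w_{2h}$ is four times an average of translates of $w_h$. Hence
\[
4S(h)\le S(2h)+C|h|^\sigma\omega(|h|).
\]
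Because $2^\sigma<4$, this inequality can be iterated, and it bounds $I u$ from above for every linear operator $I$ in the ellipticity class. The equation turns this into a two-sided bound, which gives \eqref{main}. A comparison of the equation at two nearby points, at a scale chosen by the pigeonhole principle, then gives the decay. For $\sigma<1$ we use first differences, and the last comparison is not needed.

Several ingredients have well-known predecessors. The subsolution property of second differences, and the use of ellipticity to pass from one-sided to two-sided bounds and to compare $\delta u(x,\cdot)$ with $\delta u(x',\cdot)$, are taken from the Evans--Krylov theory \cite{CS11,Se15}. Extracting a gain from the kernel at a maximum point is the idea behind Silvestre's H\"older estimate \cite{Si06} and, closer to our use, the nonlinear maximum principle of Constantin and Vicol \cite{CV12}, which was applied to finite differences in \cite{CTV15}. The identity relating $w_{2h}$ to $w_h$ is the one underlying Marchaud's inequality. One-sided estimates of second order for nonlocal equations were obtained by other methods in \cite{Mo15,CDV22,RTW23}. We have not found the doubling inequality above, or its use in place of the $C^{\sigma+\alpha}$ theory, in the literature. The method is purely nonlocal, and its constants degenerate as $\sigma\to2$. For $\sigma\ge1$ the rate it gives is at best logarithmic, even for H\"older data. Neither point affects Theorem \ref{thm1}.

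Section \ref{sec2} contains the notation and two short lemmas. In Section \ref{sec3} we establish the one-sided estimate, then the two-sided estimate, and finally Theorem \ref{thm1}.

\section{Preliminaries}\label{sec2}

From now on, $u$ is as in Theorem \ref{thm1}. Unless stated otherwise, $C$ depends only on $d$, $\sigma$, $\lambda$, and $\Lambda$. Note that $\omega_u(2r)\le2\omega_u(r)$.

Put $d\mu(y)=|y|^{-d-\sigma}\,dy$. A bounded measurable function $b$ on $\bR^d$ is called \emph{admissible} if either $\sigma\neq1$, or $\sigma=1$ and $\int_{\partial B_r}y\,b(y)\,ds_y=0$ for almost every $r>0$. The admissible functions form a vector space. This space contains every $a_\beta(x,\cdot)$ and every bounded even function, and it is stable under multiplication by $\chi_{B_r}$. For admissible $b$ we define the translation invariant operator
\[
I_bv(x)=\int_{\bR^d}\delta v(x,y)\,b(y)\,d\mu(y).
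\]
When $\sigma=1$, the gradient term in $\delta v$ contributes nothing to the integral over any annulus centered at the origin. The quantity we shall estimate is
\[
m(x)=\sup\big\{|I_bu(x)|:\ b\text{ admissible},\ |b|\le1\big\}.
\]
Since $u$ is bounded and belongs to $C^{\sigma+\varepsilon}(B_1)$, the integrals converge absolutely for $x\in B_1$, and $m$ is bounded in $B_{9/10}$.

We use the equation only through the inequality $L_\beta u\ge-f_\beta$ and the following lemma.

\begin{lemma}\label{lem1}
For every $x\in B_1$ and $\epsilon>0$ there is an admissible $b$ with $\lambda\le b\le\Lambda$ such that, for all $x'\in B_1$,
\[
I_bu(x)-I_bu(x')\le\omega_f(|x-x'|)+\Lambda m(x')\,\omega_a(|x-x'|)+\epsilon.
\]
\end{lemma}

\begin{proof}
Choose $\beta$ with $L_\beta u(x)+f_\beta(x)\le\epsilon$, and let $b=a_\beta(x,\cdot)$. Since $L_\beta u(x')+f_\beta(x')\ge0$, we have $I_bu(x)-L_\beta u(x')\le\omega_f(|x-x'|)+\epsilon$. Moreover,
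\[
L_\beta u(x')-I_bu(x')=I_{a_\beta(x',\cdot)-b}\,u(x')\le\Lambda m(x')\,\omega_a(|x-x'|).\qedhere
\]
\end{proof}

The next lemma is needed only when $\sigma=1$. It is a form of the stability of convexity due to Hyers and Ulam \cite{HU52} (see also \cite{NN93}), and we include the proof.

\begin{lemma}\label{lem2}
Let $v$ be continuous on a compact convex set $D\subset\bR^d$, and let $\epsilon\ge0$. Suppose that
\[
\tfrac12\big(v(x)+v(x')\big)-v\big(\tfrac{x+x'}2\big)\le\epsilon\quad\text{for all }x,x'\in D.
\]
Then $\int v\,d\nu\le v(\bar x)+2(d+1)\epsilon$ for every probability measure $\nu$ on $D$ with barycenter $\bar x$.
\end{lemma}

\begin{proof}
For $x,x'\in D$, let $g(t)=(1-t)v(x)+tv(x')-v((1-t)x+tx')$ attain its maximum over $[0,1]$ at $t_0$. By symmetry we may assume $t_0\le1/2$. The hypothesis and $g(0)=0$ give $g(t_0)\le\frac12g(2t_0)+\epsilon$, so $g\le2\epsilon$. By induction on $k$,
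\[
\sum_{i=0}^kt_iv(x_i)\le v\Big(\sum_{i=0}^kt_ix_i\Big)+2k\epsilon
\]
for every convex combination of $k+1$ points of $D$. Finally, $(\bar x,\int v\,d\nu)$ lies in the convex hull of the graph of $v$, which is a compact subset of $\bR^{d+1}$. By Carath\'eodory's theorem, it is a convex combination of $d+2$ points of the graph.
\end{proof}

We work with differences of order $n$, where $n$ is the least integer greater than $\sigma$. For $h\in\bR^d$, set
\[
A_hv(x)=
\begin{cases}
v(x+h)&\text{if }\sigma<1\ (n=1),\\
\frac12\big(v(x+h)+v(x-h)\big)&\text{if }\sigma\ge1\ (n=2),
\end{cases}
\qquad w_h=A_hu-u.
\]
Then $|w_h|\le\omega_u(|h|)$ in $\bR^d$. Since $A_h^2=A_{2h}$ when $n=1$ and $A_h^2=\frac12(A_{2h}+1)$ when $n=2$, we have
\begin{equation}\label{double}
w_{2h}=2^{n-1}(w_h+A_hw_h).
\end{equation}

\section{Proofs}\label{sec3}

Let $B_{3R}(z)\subset B_{9/10}$, and let $M$ be an upper bound for $m$ in $B_{3R}(z)$. For $k\ge0$ we write $r_k=2^{-k}R$ and $\chi_k=\chi_{B_{r_k}}$, and we set
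\begin{equation}\label{defs}
\omega=\omega_f+M\omega_a+R^{-\sigma}\omega_u,\qquad
\psi_k=\sum_{j=0}^k2^{(\sigma-n)(k-j)}\omega(r_j),\qquad
\tau_k=\sum_{j=k}^\infty\psi_j.
\end{equation}
Because $\sigma<n$,
\begin{equation}\label{tau}
\omega(r_k)\le\psi_k\le\tau_k,\qquad
\tau_0\le C\sum_{j=0}^\infty\omega(r_j)<\infty,\qquad\tau_k\downarrow0.
\end{equation}

The following one-sided estimate is the heart of the proof.

\begin{proposition}\label{prop1}
If $|x-z|\le R$ and $|h|\le r_k$, then $w_h(x)\le Cr_k^\sigma\psi_k$.
\end{proposition}

\begin{proof}
Take a smooth function $0\le\rho\le1$ that vanishes in $\overline{B_R(z)}$, equals $1$ outside $B_{2R}(z)$, and satisfies $|D^i\rho|\le CR^{-i}$ for $i=1,2$. Splitting the integral at $|y|=R$, we see that $|I_b\rho|\le CR^{-\sigma}$ for admissible $b$ with $|b|\le\Lambda$. Define
\[
S(h)=\sup_{\bR^d}\big(w_h-\omega_u(|h|)\rho\big)^+ .
\]
We claim that
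\begin{equation}\label{key}
2^nS(h)\le S(2h)+C|h|^\sigma\omega(|h|)\quad\text{for }|h|\le R.
\end{equation}

We may assume $S(h)>0$. Since $w_h-\omega_u(|h|)\rho\le0$ outside $B_{2R}(z)$, the nonnegative function
\[
g=S(h)-w_h+\omega_u(|h|)\rho
\]
vanishes at some $x_0\in B_{2R}(z)$. If $\sigma\ge1$, then also $Dg(x_0)=0$. In all cases, $\delta g(x_0,y)=g(x_0+y)$. Take $b$ from Lemma \ref{lem1} at the point $x_0$. As $x_0\pm h\in B_{3R}(z)$ and $I_b$ commutes with translations,
\[
-I_bw_h(x_0)=I_bu(x_0)-A_h(I_bu)(x_0)\le C\omega(|h|)+\epsilon.
\]
Therefore
\[
\lambda\int_{\bR^d}g(x_0+y)\,d\mu(y)\le I_bg(x_0)
=-I_bw_h(x_0)+\omega_u(|h|)I_b\rho(x_0)\le C\omega(|h|)+\epsilon.
\]
Letting $\epsilon\to0$ and keeping only $|y|<2|h|$, we obtain
\begin{equation}\label{avg}
\int_{B_{|h|}(x_0)}(g+A_hg)\,dx\le2\int_{B_{2|h|}(x_0)}g\,dx\le C|h|^{d+\sigma}\omega(|h|).
\end{equation}
On the other hand, everywhere in $\bR^d$ we have
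\[
w_{2h}\le S(2h)+2\omega_u(|h|)\rho,\qquad
2^{n-1}(\rho+A_h\rho)\ge2\rho-C(|h|/R)^\sigma,
\]
the latter because $|A_h\rho-\rho|\le C(|h|/R)^n$. Hence, by \eqref{double},
\begin{align*}
2^{n-1}(g+A_hg)&=2^nS(h)-w_{2h}+2^{n-1}\omega_u(|h|)(\rho+A_h\rho)\\
&\ge2^nS(h)-S(2h)-C|h|^\sigma\omega(|h|).
\end{align*}
Integrating over $B_{|h|}(x_0)$ and using \eqref{avg}, we get \eqref{key}.

Now let $s_k=r_k^{-\sigma}\sup_{|h|\le r_k}S(h)$. Then $s_0\le R^{-\sigma}\omega_u(R)\le\omega(r_0)$, and \eqref{key} gives $s_k\le2^{\sigma-n}s_{k-1}+C\omega(r_k)$ for $k\ge1$. Thus $s_k\le C\psi_k$. Since $\rho=0$ in $\overline{B_R(z)}$, the proposition follows.
\end{proof}

We next convert this into upper bounds for $\delta u$ and $I_bu$.

\begin{lemma}\label{lem3}
For every $k\ge0$,
\begin{align}
\delta u(z,y)&\le Cr_k^\sigma\tau_k&&\text{if }|y|\le r_k,\label{up1}\\
I_{b\chi_k}u(z)&\le C\tau_k&&\text{if $b$ is admissible and }0\le b\le2\Lambda.\label{up2}
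\end{align}
\end{lemma}

\begin{proof}
Let $E_j=B_{r_j}\setminus B_{r_{j+1}}$, so that $\mu(E_j)\le Cr_j^{-\sigma}$. If $\sigma<1$, then $\delta u(z,y)=w_y(z)\le Cr_j^\sigma\psi_j$ for $|y|\le r_j$. This gives \eqref{up1}, and \eqref{up2} follows by integrating over $E_j$ and summing over $j\ge k$.

If $\sigma\ge1$ and $|y|\le r_j$, then $\delta u(z,y)-2\delta u(z,y/2)=2w_{y/2}(z+y/2)$. We iterate this identity, as in \cite[(2.1)]{DZ18}. Since $2^i\delta u(z,2^{-i}y)\to0$ as $i\to\infty$, Proposition \ref{prop1} yields
\[
\delta u(z,y)=\sum_{i=1}^\infty2^iw_{2^{-i}y}(z+2^{-i}y)
\le Cr_j^\sigma\sum_{i=1}^\infty2^{(1-\sigma)i}\psi_{j+i}.
\]
This proves \eqref{up1}. For $\sigma>1$, integrating over $E_j$ and summing over $j\ge k$ again gives \eqref{up2}.

Finally, let $\sigma=1$. The measure $b\chi_{E_j}\,d\mu$ is nonnegative, has mass at most $Cr_j^{-1}$, and has zero first moment. By Proposition \ref{prop1}, Lemma \ref{lem2} applies to $u(z+\cdot)$ on $\overline{B_{r_j}}$ with $\epsilon=Cr_j\psi_j$. Hence
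\[
\int_{E_j}\delta u(z,y)\,b\,d\mu=\int_{E_j}\big(u(z+y)-u(z)\big)b\,d\mu\le C\psi_j,
\]
and we sum over $j\ge k$.
\end{proof}

When $\sigma\ge1$, we take $k=0$ in \eqref{up1} and choose $y$ of length $R$ with $y\cdot Du(z)=-R|Du(z)|$. In view of \eqref{tau}, this gives
\begin{equation}\label{grad}
R|Du(z)|\le CR^\sigma\tau_0+\omega_u(R)\le CR^\sigma\tau_0.
\end{equation}

The equation now supplies the bound from the other side.

\begin{proposition}\label{prop2}
We have $m\le CN$ in $B_{4/5}$, where $C=C(d,\sigma,\lambda,\Lambda,\omega_a)$.
\end{proposition}

\begin{proof}
Let $\ell(x)=9/10-|x|$ and $M_*=\sup_{B_{9/10}}\ell^\sigma m<\infty$. Given $z\in B_{9/10}$, take $R=\kappa\ell(z)$, where $\kappa\in(0,1/6)$ will be chosen below. In $B_{3R}(z)$ we have $\ell\ge\ell(z)/2$, so we may take $M=2^\sigma\ell(z)^{-\sigma}M_*$.

Let $b$ be admissible with $|b|\le1$. Fix any $\beta$ and put $\tilde b=a_\beta(z,\cdot)+\lambda b$, so that $0\le\tilde b\le2\Lambda$. By \eqref{up2}, $I_{\tilde b\chi_0}u(z)\le C\tau_0$. Also,
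\begin{equation}\label{tail}
I_{\tilde b(1-\chi_0)}u(z)\le CR^{-\sigma}N+C\tau_0.
\end{equation}
Indeed, $|u(z+y)-u(z)|\le2N$, and the gradient term matters only for $\sigma>1$, in which case it contributes at most $CR^{1-\sigma}|Du(z)|\le C\tau_0$ by \eqref{grad}. Since $L_\beta u(z)\ge-f_\beta(z)\ge-N$, it follows that
\[
\lambda I_bu(z)=I_{\tilde b}u(z)-L_\beta u(z)\le C\tau_0+CR^{-\sigma}N.
\]
The same holds for $-b$. Using \eqref{defs} and \eqref{tau}, we conclude that
\[
\ell(z)^\sigma m(z)\le CM_*\sum_{j=0}^\infty\omega_a(2^{-j}\kappa)+C\kappa^{-\sigma}N.
\]
As $\omega_a$ is a Dini function, we can fix $\kappa$ so small that the first term on the right is at most $M_*/2$. Taking the supremum over $z$ gives $M_*\le C\kappa^{-\sigma}N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
From here on, $C$ may also depend on $\omega_a$. We fix $R=1/30$ and, by Proposition \ref{prop2}, $M=CN$. Then \eqref{up1}, \eqref{up2}, and \eqref{grad} hold at every $z\in B_{7/10}$ with one and the same sequence $\tau_k$, and $\tau_0\le CN$.

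{\bf Case 1: $\sigma\in(0,1)$.} Let $x,x'\in B_{7/10}$ with $r_{k+1}<|x-x'|\le r_k$. Applying \eqref{up1} at both points, we get
\begin{equation}\label{rate1}
|u(x)-u(x')|\le C\tau_k|x-x'|^\sigma.
\end{equation}
For $|x-x'|>R$ we simply use $|u(x)-u(x')|\le\omega_u(2)\le4N$. This proves \eqref{main}, and \eqref{rate1} gives the decay.

{\bf Case 2: $\sigma\in[1,2)$.} We first prove \eqref{main}, and then the decay in two further steps.

{\em Step 1.} For $x\in B_{7/10}$, let
\[
m_k(x)=\int_{B_{r_k}}|w_y(x)|\,d\mu(y),\qquad s_x(y)=\operatorname{sgn}w_y(x).
\]
The function $s_x$ is even, hence admissible, and $2w_y(x)=\delta u(x,y)+\delta u(x,-y)$. Therefore
\begin{equation}\label{mk}
m_k(x)=I_{s_x\chi_k}u(x)\le m(x)\le CN.
\end{equation}
By \eqref{up1} for $y$ and $-y$, we have $|\delta u(x,y)|\le2|w_y(x)|+Cr_k^\sigma\tau_k$ when $|y|\le r_k$. Thus the first-order Taylor polynomial $P_x$ of $u$ at $x$ satisfies
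\[
\int_{B_{r_k}(x)}|u-P_x|\le Cr_k^{d+\sigma}\big(m_k(x)+\tau_k\big).
\]
Let $x,x'\in B_{7/10}$ with $r_{k+2}<|x-x'|\le r_{k+1}$. Then $B_{r_{k+1}}(x)\subset B_{r_k}(x)\cap B_{r_k}(x')$, and since $P_x-P_{x'}$ is affine,
\[
r_k^{d+1}|Du(x)-Du(x')|\le C\int_{B_{r_{k+1}}(x)}|P_x-P_{x'}|.
\]
Consequently,
\begin{equation}\label{osc}
|Du(x)-Du(x')|\le C|x-x'|^{\sigma-1}\big(m_k(x)+m_k(x')+\tau_k\big).
\end{equation}
By \eqref{grad}, $|Du|\le CN$ in $B_{7/10}$. Together with \eqref{mk} and \eqref{osc}, this gives
\begin{equation}\label{bound}
[u]_{\sigma;B_{7/10}}\le CN,
\end{equation}
and \eqref{main} follows. In view of \eqref{osc}, it remains to show that $m_k\to0$ uniformly in $B_{3/5}$, at a controlled rate.

{\em Step 2.} Fix $x\in B_{3/5}$, $k\ge1$, and $\theta\in(0,1]$, and put $r=\theta r_k$. Let $\gamma=\sigma-1$ if $\sigma>1$, and $\gamma=1$ if $\sigma=1$. We claim that
\begin{equation}\label{compare}
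\lambda m_k(x)\le-\Lambda I_{\chi_k}u(x')+CN\theta^\gamma+C\tau_k\quad\text{for all }x'\in B_r(x).
\end{equation}

Lemma \ref{lem1}, applied at $x'$, provides an admissible $b$ with $\lambda\le b\le\Lambda$ and
\[
I_bu(x')-I_bu(x)\le C\omega(r_k)+\epsilon.
\]
The long jumps at the two points nearly cancel:
\[
\big|I_{b(1-\chi_k)}u(x)-I_{b(1-\chi_k)}u(x')\big|\le CN\theta^\gamma+C\omega_u(r).
\]
Indeed, if $\sigma>1$, then \eqref{bound} bounds $|\delta u(x,y)-\delta u(x',y)|$ by $CNr^{\sigma-1}|y|$ for $|y|\le R$, and by $CNr^{\sigma-1}|y|+2\omega_u(r)$ for $|y|>R$. If $\sigma=1$, the gradient terms integrate to zero, and the remaining terms are bounded by $CNr$ for $|y|\le R$ and by $2\omega_u(r)$ for $|y|>R$. In both cases we integrate over $|y|\ge r_k$.

Combining the last two displays and using \eqref{tau}, we get
\[
I_{b\chi_k}u(x')-I_{b\chi_k}u(x)\le CN\theta^\gamma+C\tau_k+\epsilon.
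\]
Next we apply \eqref{up2} at $x$ to $b+\lambda s_x$, and at $x'$ to $\Lambda-b$. This gives
\[
I_{b\chi_k}u(x)+\lambda m_k(x)\le C\tau_k,\qquad
\Lambda I_{\chi_k}u(x')-I_{b\chi_k}u(x')\le C\tau_k.
\]
Adding these three inequalities eliminates $b$. Letting $\epsilon\to0$, we obtain \eqref{compare}.

{\em Step 3.} We average \eqref{compare} in $x'$. Let $\eta\in C_0^\infty(B_r)$ be even and nonnegative, with unit integral and $|D^i\eta|\le Cr^{-d-i}$ for $i\le2$. The function
\[
\zeta=I_{\chi_k}\eta=\int_{B_{r_k}}(A_y\eta-\eta)\,d\mu(y)
\]
is even, has zero integral, vanishes outside $B_{r_{k-1}}$, and satisfies $|\zeta|\le Cr^{-d-\sigma}$. By Fubini's theorem,
\[
\int\eta(\xi)I_{\chi_k}u(x+\xi)\,d\xi=\int u(x+\xi)\zeta(\xi)\,d\xi=\int w_\xi(x)\zeta(\xi)\,d\xi.
\]
Hence \eqref{compare} implies
\begin{equation}\label{last}
m_k(x)\le C\theta^{-d-\sigma}e_{k-1}+CN\theta^\gamma+C\tau_k,\qquad
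e_j:=r_j^{-d-\sigma}\int_{B_{r_j}}|w_y(x)|\,dy.
\end{equation}
Summing a geometric series under the integral and using \eqref{mk}, we find
\[
\sum_{j=0}^\infty e_j\le Cm_0(x)\le CN.
\]
So for each integer $K\ge1$ there is $k\in\{K+1,\dots,2K\}$ with $e_{k-1}\le CN/K$. We use \eqref{last} with this $k$ and $\theta=K^{-1/(d+\sigma+\gamma)}$. Since $m_k(x)$ and $\tau_k$ are nonincreasing in $k$,
\[
m_{2K}(x)\le CNK^{-\gamma/(d+\sigma+\gamma)}+C\tau_K\quad\text{for all }x\in B_{3/5}.
\]
By \eqref{osc}, for $x,x'\in B_{3/5}$ with $0<|x-x'|\le r_{2K+1}$,
\begin{equation}\label{rate2}
\frac{|Du(x)-Du(x')|}{|x-x'|^{\sigma-1}}\le CNK^{-\gamma/(d+\sigma+\gamma)}+C\tau_K.
\end{equation}
The right-hand side tends to zero as $K\to\infty$. This is the asserted decay when $\sigma>1$, and the uniform continuity of $Du$ when $\sigma=1$.

In both cases, the rates \eqref{rate1} and \eqref{rate2} involve only the quantities listed in the theorem and $\|u\|_{L_\infty}$. The latter can be dispensed with, because $u-u(0)$ solves the same equation and is bounded by $\sup_r\omega_u(r)$. The proof is complete.
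\end{proof}

To justify Remark \ref{rem1}, observe that the boundedness of $u$ was needed only for the convergence of the integrals at infinity and for \eqref{tail}. Both follow equally well from the inequality
\[
\int_{|y|\ge R}|u(z+y)-u(z)|\,d\mu(y)\le CR^{-\sigma}\big(\omega_u(1/2)+\|u\|_{L_{1,w}}\big),\qquad z\in B_1,\ R\le1,
\]
which is obtained by splitting the integral at $|y|=2$ and using $\omega_u(2)\le4\omega_u(1/2)$ and $|u(z)|\le\omega_u(2)+C\|u\|_{L_{1,w}}$.

\end{document}
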